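\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\pb{\bar{\partial}}
\def\l{\lambda}
\def\a{\alpha}
\def\e{\epsilon}
\def\U{\Upsilon}
\def\vev#1{\langle #1\rangle}
\def\Tr{\text{Tr}}
\def\Av{\text{Av}}

\begin{document}

\title{R\'{e}nyi entropy of excited states in 2D perturbed conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the first order change in the R\'{e}nyi entropy of an interval on a circle when a 2D CFT is perturbed by $T\bar T$. The result holds for every CFT, every eigenstate of energy and momentum and every integer $n\geq2$, and all integrals are carried out. The part of the perturbation that is not built from the total stress tensor of the replicas is a total derivative, and it gives only fractional powers of the cutoff. For a primary state, the logarithmic and finite terms are therefore given by a second order differential operator acting on the unperturbed $\Tr\rho_A^n$. Several states of free fermions are worked out for all $n$. One of them shows that the limit $n\to1$ does not commute with the removal of the cutoff. The correction to the entanglement entropy is independent of the length $\ell$ of the interval when left and right movers factorize. When the lightest primary with an expectation value is a scalar of dimension $\Delta$, there is a further finite term of order $\ell^{2\Delta-2}$ at small $\ell$, whose coefficient we determine. We also treat the $J\bar T$ perturbation of charged states.
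\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement of a subsystem $A$ with its complement is encoded in the reduced density matrix $\rho_A$. Its standard measures are the R\'{e}nyi entropies and the entanglement entropy,
\be
S^{(n)}_A=\frac{1}{1-n}\log\Tr\rho_A^n,\qquad S_A=\lim_{n\to1}S_A^{(n)}.
\ee
In a 2D conformal field theory (CFT), $\Tr\rho_A^n$ for an interval is a two-point function of twist operators \cite{CC}. In the vacuum it depends only on the central charge $c$. In an excited state on a circle it is a $2n$-point function of the operator creating the state \cite{ABS}, so it is sensitive to the details of the theory.

The $T\bar T$ deformation \cite{Z,SZ,CNST} moves a CFT away from the conformal point while keeping its spectrum exactly computable. It has also been related to gravity with a finite cutoff \cite{MMV}. The $J\bar T$ deformation \cite{Guica} is a close relative. Entanglement in these theories is less well understood than the spectrum. First order results for the vacuum and for thermal states were obtained in \cite{CGIK,CCH,JKN}, and the vacuum was studied beyond perturbation theory in \cite{DS,LWX}. Excited states on a circle were taken up by Sun and Sun \cite{SS}. They considered the Dirac fermion, the state created by $\psi$ and $n=2$, found the correlators that enter at first order, and left their integration open. Locally excited states on the line were later treated in \cite{HS,HYZZ}. To our knowledge, no formula for a general eigenstate is available.

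The difficulty is that the replicated theory is perturbed by $\sum_jT_j\bar T_j$, where $j$ labels the copies, while the Ward identity of the twist operators controls only $\sum_jT_j$. In \cite{SS,JKN} the perturbation is replaced by $\frac1n\sum_jT_j\sum_{j'}\bar T_{j'}$. This is correct when correlators factorize into left and right moving parts, as in the examples evaluated there. We will see that it fails in general.

In this paper we show that, for one interval and any eigenstate, the error made in this replacement is a total derivative whose integral has no logarithmic and no finite term. This gives our main result, Eq.(\ref{main}), which is valid for any CFT and any integer $n\geq2$. The integral left open in \cite{SS} is the special case Eq.(\ref{psi}). We then continue in $n$ and find that the entanglement entropy cannot be read off from the logarithmic and finite terms. Its correction is given by Eq.(\ref{disc}) for factorized states, and for short intervals in other primary states one must add Eq.(\ref{short}).

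Two ingredients come from earlier work. Cardy \cite{Cardy} wrote the perturbation as a total derivative and found, for ordinary local fields on the plane, a term of the form $\log\e\,\p\pb$, with $\e$ the cutoff. Cardy and Calabrese \cite{CCun} showed that irrelevant operators produce $n$-dependent powers of the cutoff at the branch points.

Section \ref{method} sets up the calculation. Section \ref{cal} treats in turn general eigenstates, free fermions, the entanglement entropy and the $J\bar T$ perturbation. We conclude in section \ref{con}.

\section{The twist operator approach}\label{method}

Consider a unitary CFT with $c=\bar c$ on a circle of length $2\pi$. We use the coordinate $w=\sigma-it$, with $t$ the Euclidean time and $d^2w=d\sigma dt$, so that
\be
T(w)=\frac{c}{24}-\sum_mL_me^{-imw},\qquad \bar T(\bar w)=\frac{c}{24}-\sum_m\bar L_me^{im\bar w}.
\ee
The action is perturbed by $\l\int d^2w\,T\bar T$. For a circle of length $L$, one multiplies all lengths in our formulas by $2\pi/L$ and $\l$ by $(2\pi/L)^2$.

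Let $|\U\rangle$ be a normalized eigenstate of $L_0$ and $\bar L_0$ with eigenvalues $h$ and $\bar h$, not necessarily primary. Put $E=h-c/24$ and $\bar E=\bar h-c/24$. The perturbation shifts the energies of all states with these eigenvalues by the same amount $2\pi\l E\bar E$, and it changes the state by
\be\label{dstate}
|\delta\U\rangle=-\pi\l\sum_{m\neq0}\frac1mL_{-m}\bar L_{-m}|\U\rangle .
\ee

Let $A$ have ending points $w_1,w_2$, and define
\be
x=w_2-w_1,\qquad \p=\frac{\p}{\p x},\qquad\pb=\frac{\p}{\p\bar x}.
\ee
An interval of length $\ell$ at fixed time has $x=\bar x=\ell$. A general spacelike interval is obtained by continuing $x$ and $\bar x$ to independent real values in $(0,2\pi)$. The twist operators $S_n,\bar S_n$ are primary, with both weights equal to $\Delta_n=\frac{c}{24}(n-\frac1n)$ \cite{CC}. With $|\Psi\rangle=|\U\rangle^{\otimes n}$ and $W=S_n(w_1)\bar S_n(w_2)$ we write
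\be
\vev{X}_n=\langle\Psi|X\,W|\Psi\rangle,\qquad Z(x,\bar x)=\vev{1}_n=\Tr\rho_A^n ,
\ee
where time ordering is understood and all quantities refer to the unperturbed theory. To first order in $\l$,
\be\label{first}
\delta S_A^{(n)}=\frac{\l}{n-1}\int d^2w\Big(\frac1Z\sum_{j=1}^n\vev{T_j\bar T_j}_n-nE\bar E\Big).
\ee

This integral needs a prescription at the branch points and at $t\to\pm\infty$. At the branch points we switch the coupling off in the discs $|w-w_a|<\e$, $a=1,2$. At large times we integrate over $|t|<Y$ and place the perturbed eigenstates at $t=\pm Y$, so that the total is independent of $Y$. By Eq.(\ref{dstate}), the corrections to these states contribute only multiples of $e^{-2mY}$ with $m\neq0$. Hence Eq.(\ref{first}) stands for the $Y$-independent term of the integral, and such exponentials are to be dropped. For a primary state this is simply the limit $Y\to\infty$.

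We will use Stokes' theorem on this region in the form
\be\label{stokes}
\int d^2w\,\p_wg=-\pi\sum_{a=1,2}\Av_a\big[(\bar w-\bar w_a)g\big]+i\pi\big(\Av_{Y}[g]-\Av_{-Y}[g]\big).
\ee
Here $\Av_a$ is the average over the circle $|w-w_a|=\e$, and $\Av_{\pm Y}$ is the average over $\sigma$ at $t=\pm Y$. It is also convenient to introduce
\be\label{defs}
f(w)=\frac{\sin\frac{w-w_1}{2}}{\sin\frac{w-w_2}{2}},\qquad\theta=\log|f|^2,\qquad\Lambda=\log\frac{4\sin\frac x2\sin\frac{\bar x}2}{\e^2}.
\ee
The $n$-sheeted surface is a sphere with coordinate $\zeta=f^{1/n}$. On the circles around $w_1$ and $w_2$ one has $\theta=-\Lambda+O(\e)$ and $\theta=\Lambda+O(\e)$, respectively.

Finally, we pass to Fourier components in replica space,
\be\label{fourier}
T^{(l)}=\sum_{j=1}^ne^{2\pi ijl/n}T_j,\qquad\sum_{j=1}^nT_j\bar T_j=\frac1n\sum_{l=0}^{n-1}T^{(l)}\bar T^{(-l)},
\ee
with $\bar T^{(l)}$ defined in the same way. The component $T^{(0)}$ is the total stress tensor.

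\section{R\'{e}nyi entropy in deformed CFT}\label{cal}

\subsection{$T\bar T$ perturbation for general eigenstates}\label{gen}

We begin with the terms $l\neq0$ in Eq.(\ref{fourier}), which the Ward identity of the twist operators does not determine. Let
\be
F_l(w,\bar w')=\vev{T^{(l)}(w)\bar T^{(-l)}(\bar w')}_n .
\ee
This is holomorphic in $w$, antiholomorphic in $w'$ and regular at $w=w'$. For fixed $w'$, the one-form $F_l\,dw$ is rational on the $\zeta$ sphere. It is multiplied by a phase different from one under $\zeta\to e^{2\pi i/n}\zeta$. Its poles can only lie at the $2n$ points $t=\pm\infty$ and at $\zeta=0,\infty$.

All of its residues vanish. At $t=\pm\infty$ the residue is proportional to $\sum_je^{2\pi ijl/n}(L_{0,j}-c/24)$ acting on $\Psi$, which is zero because every copy has the same eigenvalue. The points $\zeta=0,\infty$ are fixed by the rotation. A residue there is both invariant and multiplied by the phase, so it is also zero.

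A rational one-form without residues is exact. Therefore
\be
F_l(w,\bar w')=\p_wP_l(w,\bar w'),
\ee
and $P_l$ is unique if we require it to acquire the same phase as $F_l$. By uniqueness, $P_l$ is antiholomorphic in $w'$ and has the monodromy of $F_l$ in that variable too. The two monodromies cancel at $w'=w$, so Eq.(\ref{stokes}) applies to $g=P_l(w,\bar w)$.

At $t=\pm Y$, expand $P_l$ in the modes $e^{-imw}e^{im'\bar w'}$. The average over $\sigma$ keeps the terms $m=m'$, which are proportional to $e^{\mp2mY}$. The mode $m'=0$ is absent from $F_l$, because $\Psi$ also has the same $\bar L_0$ in every copy. By uniqueness it is absent from $P_l$. The two ends therefore do not contribute.

Near $w_a$ we have $T(w)=(d\zeta/dw)^2T(\zeta)+\frac{c}{12}\{\zeta,w\}$, with $\zeta$ replaced by $1/\zeta$ for $a=2$. Here $T(\zeta)$ is regular, and the Schwarzian is the same on all sheets and drops out for $l\neq0$. Thus
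\be\label{local}
\sum_{l\neq0}F_l=\sum_{j,j'}A^{(a)}_{jj'}\,(w-w_a)^{j/n-2}(\bar w'-\bar w_a)^{j'/n-2},
\ee
where $j,j'\geq2$ and $j\equiv j'\not\equiv0$ modulo $n$. The primitive is found term by term, since an integration constant would have the wrong monodromy. The angular average keeps only $j=j'$, and we obtain
\be\label{twisted}
\sum_{l\neq0}\int d^2w\,F_l=\pi\sum_{a=1,2}\sum_{j=2}^{n-1}\frac{n}{n-j}A^{(a)}_{jj}\,\e^{2j/n-2}+O(\e^{2/n}).
\ee
As $j=n$ does not occur, there is neither a logarithm nor a finite term. The coefficient $A^{(a)}_{jj}$ is the correlator $Z$ with the twist operator at $w_a$ replaced by its fractional descendant under $L_{-j/n}\bar L_{-j/n}$.

Next we consider $l=0$. The Ward identity reads
\be\label{ward}
\vev{T^{(0)}(w)}_n=\big(-nE+\Delta_n\,p(w)+q(w)\,\p\big)Z+R(w),
\ee
with
\begin{align}
p&=\sum_{a=1,2}\frac{1}{4\sin^2\frac{w-w_a}{2}},\qquad q=\frac12\cot\frac{w-w_2}{2}-\frac12\cot\frac{w-w_1}{2},\\
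R&=-\sum_{m>0}\Big(e^{-imw}\langle\Psi|WL_m|\Psi\rangle+e^{imw}\langle\Psi|L_{-m}W|\Psi\rangle\Big),\label{R}
\end{align}
where $L_m$ now denotes the sum over all copies. Indeed, the difference between the two sides of Eq.(\ref{ward}) is periodic, has no poles and tends to zero as $t\to\pm\infty$. The sum in $R$ is finite, and it vanishes if $\U$ is primary. The argument uses only that the bra and the ket are eigenstates of $L_0$ with the same eigenvalue. It can thus be repeated for $\bar T^{(0)}$, and $\vev{T^{(0)}\bar T^{(0)}}_n$ is obtained by applying the two operations in succession.

Up to $O(\e^2)$, the integrals that we need are
\be\label{ints}
\begin{gathered}
\int d^2w\,p=2\pi,\qquad\int d^2w\,q=\pi(x-\bar x),\\
\int d^2w\,p\bar p=\frac{2\pi}{\e^2},\qquad\int d^2w\,p\bar q=\pi\cot\frac x2,\qquad\int d^2w\,q\bar q=2\pi\Lambda .
\end{gathered}
\ee
They follow from Eq.(\ref{stokes}) by writing $q=-\p_w\theta$ and $p=-\p_w\chi$, with $\chi=\frac12\sum_a\cot\frac{w-w_a}{2}$. The first two come from $t\to\pm\infty$, where $\chi\to\pm i$ and $\theta\to\mp\,\text{Im}\,x$. The other three come from the small circles. At $w_1$ and $w_2$ the residues of $\bar q$ are $-1$ and $+1$, the constant terms of $\chi$ are $-\frac12\cot\frac x2$ and $+\frac12\cot\frac x2$, and $\bar p$ has no simple pole.

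It remains to integrate the terms containing $R$. Let $U$ be the primitive of $R$ that has no constant Fourier mode. The product of $R$ with a constant vanishes on integrating over $\sigma$, and the product of $R$ with $\bar R$ gives only exponentials of $Y$. For $(\Delta_n\bar p+\bar q\,\pb)R$ we use Eq.(\ref{stokes}) with $g=(\Delta_n\bar p+\bar q\,\pb)U$. The ends again give only exponentials, while the circles give $-\pi\pb B$, where
\be\label{B}
B=U(w_2)-U(w_1)=\int_{w_1}^{w_2}dw\,R(w).
\ee
The antiholomorphic counterpart of $B$ is denoted by $\bar B$.

Collecting all terms in Eq.(\ref{first}), we arrive at
\begin{align}\label{main}
\delta S_A^{(n)}=\frac{\pi\l}{n(n-1)Z}\bigg\{&2\Lambda\,\p\pb Z+\Delta_n\Big(\cot\frac x2\,\pb+\cot\frac{\bar x}2\,\p\Big)Z\nonumber\\
&+n(x-\bar x)(E\pb-\bar E\p)Z-2n\Delta_n(E+\bar E)Z-\pb B-\p\bar B\nonumber\\
&+\frac{2\Delta_n^2}{\e^2}Z+\sum_{a=1,2}\sum_{j=2}^{n-1}\frac{n}{n-j}A^{(a)}_{jj}\,\e^{2j/n-2}\bigg\}+O(\e^{2/n}).
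\end{align}
The last line consists of power divergences that are local at the ending points, and its double sum is empty for $n=2$. For a descendant state, $B$ and $\bar B$ involve the finitely many transition amplitudes of Eq.(\ref{R}), which are generalized R\'{e}nyi traces in the sense of \cite{MCK}.

For a primary state $B=\bar B=0$, and the first two lines are fixed by the unperturbed entropy alone. Writing $S=S^{(n)}_A(x,\bar x)$, they become at equal times
\be\label{equal}
\delta S_A^{(n)}\Big|_{\rm log+finite}=\frac{\pi\l}{n}\Big\{2\Lambda\big[(n-1)\p S\,\pb S-\p\pb S\big]-\Delta_n\cot\frac\ell2\,\frac{dS}{d\ell}-\frac{c(n+1)}{12}(E+\bar E)\Big\}.
\ee

Any rotationally symmetric profile for switching off the coupling is a superposition of disc cutoffs. It changes only the additive constant in $\Lambda$ and the coefficients of the powers. As a check, the vacuum has
\be
Z_0=\Big(4\sin\frac x2\sin\frac{\bar x}2\Big)^{-2\Delta_n},
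\ee
up to normalization. The coefficient of $\log(1/\e)$ is then $\frac{4\pi\l\Delta_n^2}{n(n-1)}\cot^2\frac\ell2$, in agreement with Eq.(2.39) of \cite{CCH}.

\subsection{$T\bar T$ perturbation for free fermions}\label{ferm}

For the Dirac fermion, with $c=1$, the twist operator is a product $S_n=\prod_ks_k$ over $k=-\frac{n-1}{2},\dots,\frac{n-1}{2}$ \cite{CFH,SS}. The factor $s_k$ is a vertex operator of weight $\a^2/2$, where $\a=k/n$, built from the $k$-th Fourier component $\tilde\psi_k$ of the replicated fermion. Note that $\sum_k\a=0$ and $\sum_k\a^2=2\Delta_n$. If $\U$ is a Slater determinant, the Fourier transformation leaves $\Psi$ unchanged up to a phase, so $Z=\prod_k\langle\U|s_k\bar s_k|\U\rangle$.

Let $|Q,\bar Q\rangle$ be the lowest state with left and right charges $Q$ and $\bar Q$. It has $h=Q^2/2$ and $\bar h=\bar Q^2/2$, and
\be\label{sk}
\langle Q,\bar Q|s_k\bar s_k|Q,\bar Q\rangle=\Big(4\sin\frac x2\sin\frac{\bar x}2\Big)^{-\a^2}e^{i\a(Qx+\bar Q\bar x)}.
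\ee
The phases cancel in the product over $k$, so $Z=Z_0$, as found in \cite{ABS}. Left and right movers factorize in this state. Hence $F_l$ is proportional to $\vev{T^{(l)}}_n$, which vanishes for $l\neq0$ by cyclic symmetry. At equal times Eq.(\ref{main}) gives
\be\label{vertex}
\delta S^{(n)}_A=\frac{2\pi\l\Delta_n^2}{n(n-1)}\Big[\frac1{\e^2}+(\Lambda-1)\cot^2\frac\ell2\Big]-\frac{\pi\l(n+1)}{12n}\Big(h+\bar h-\frac1{12}\Big).
\ee
The case of \cite{SS} is $h=\frac12$, $\bar h=0$ and $n=2$, for which\footnote{We use the canonical normalization $T=-\frac12(\p H)^2$ in terms of the boson $H$. The bosonized stress tensor in \cite{SS} is written without the factor $-\frac12$.}
\be\label{psi}
\delta S^{(2)}_A=\frac{\pi\l}{256}\Big[\frac1{\e^2}+\Big(2\log\frac{2\sin\frac\ell2}{\e}-1\Big)\cot^2\frac\ell2\Big]-\frac{5\pi\l}{96}.
\ee
This differs from the vacuum value only by the constant $-\pi\l/16$.

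Other states give a difference that depends on $\ell$. For a chiral primary, let $\mathcal S_n(x)$ be the unperturbed excess of the R\'{e}nyi entropy over the vacuum. Then Eq.(\ref{equal}) yields
\be
\delta S^{(n)}_A-\delta S^{(n)}_{A,\rm vac}=\frac{\pi\l}{n}\Big[\Delta_n(2\Lambda-1)\cot\frac\ell2\;\mathcal S_n'(\ell)-\frac{(n+1)h}{12}\Big].
\ee
For the current $\psi^*\psi$, which has $h=1$, this is explicit for all $n$, because \cite{ELC}
\be
\mathcal S_n(\ell)=\frac{2}{1-n}\log\left[\Big(\frac2n\sin\frac\ell2\Big)^n\,\frac{\Gamma\big(\frac{1+n+n\csc(\ell/2)}{2}\big)}{\Gamma\big(\frac{1-n+n\csc(\ell/2)}{2}\big)}\right].
\ee

We now turn to a state in which left and right movers are entangled. With periodic boundary conditions the two fermions have zero modes $b_0$ and $\bar b_0$, and we take
\be\label{zero}
|\U\rangle=\frac{b_0^\dagger+\bar b_0^\dagger}{\sqrt2}\,|-\tfrac12,-\tfrac12\rangle=\frac{|\frac12,-\frac12\rangle+|-\frac12,\frac12\rangle}{\sqrt2}.
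\ee
This is a Slater determinant and a Virasoro primary with $h=\bar h=\frac18$. Since $s_k\bar s_k$ conserves both charges, Eq.(\ref{sk}) gives
\be
Z=Z_0\prod_k\cos\frac{\a(x-\bar x)}{2}.
\ee
At equal times the unperturbed entropies are those of the vacuum, but $\p\pb\log Z=\Delta_n/2$. According to Eq.(\ref{equal}), the logarithmic and finite terms exceed those of Eq.(\ref{vertex}) by
\be\label{extra}
\frac{\pi\l\Delta_n}{n(n-1)}\,\Lambda .
\ee

In this state we can also compute the full integrand, which tests section \ref{gen} independently. Take $x=\bar x=\ell$. The normalized propagator of $\tilde\psi_k^*(w)$ with $\bar{\tilde\psi}_k(\bar w')$ has no pole at $w=w'$ and is bounded as $t\to\pm\infty$. At the branch points it has the singularities of $(f(w)\overline{f(w')})^{-\a}$, for a suitable convention on the sign of $k$. It is therefore a constant multiple of this function. The constant is fixed at $t\to-\infty$, where only the zero modes survive, with $\vev{b_0^\dagger\bar b_0}=\frac12$ and $\vev{b_0\bar b_0^\dagger}=-\frac12$. For two fields on the same sheet we find
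\be
\frac{\vev{\psi^*(w)\bar\psi(\bar w')}_n}{Z}=-\frac{\vev{\psi(w)\bar\psi^*(\bar w')}_n}{Z}=\frac12\gamma\big(\log f(w)+\log\overline{f(w')}\big),
\ee
where
\be
\gamma(\theta)=\frac1n\sum_ke^{\a\theta}=\frac{\sinh\frac\theta2}{n\sinh\frac{\theta}{2n}}.
\ee
Now $T\bar T=\frac14(\psi^*\p_w\psi-\p_w\psi^*\psi)(\bar\psi^*\p_{\bar w}\bar\psi-\p_{\bar w}\bar\psi^*\bar\psi)$. Wick's theorem gives for the normalized connected correlator
\be\label{conn}
\vev{T_j\bar T_j}_{\rm conn}=\frac{|q|^2}{8}\big(\gamma\gamma''-\gamma'^2\big)=\frac{|q|^2}{16n^2}\sum_{k,k'}(\a-\a')^2e^{(\a+\a')\theta}.
\ee
The disconnected part is the same as in Eq.(\ref{vertex}). The replacement of $\sum_jT_j\bar T_j$ by $\frac1nT^{(0)}\bar T^{(0)}$ would keep only the terms $\a+\a'=0$, so it is incorrect for $n\geq3$.

To integrate Eq.(\ref{conn}) we use
\be\label{measure}
\int d^2w\,|q|^2g(\theta)=\pi\int_{-\Lambda}^{\Lambda}d\theta\,g(\theta).
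\ee
The terms $\a+\a'=0$ reproduce Eq.(\ref{extra}). The others give pure powers $\e^{2j/n-2}$ with $j\geq2$, as required by Eq.(\ref{twisted}).

\subsection{$T\bar T$ perturbation for entanglement entropy}\label{ent}

The entanglement entropy of the regularized state is obtained by continuing in $n$ at fixed $\e$, and only then taking $\e\to0$. As usual in the replica method, we choose the continuation that satisfies the growth condition of Carlson's theorem. We split $\delta S_A=\delta S_{\rm disc}+\delta S_{\rm conn}$ according to the disconnected and connected parts of $\vev{T_j\bar T_j}_n/Z$.

The disconnected part follows from Eq.(\ref{ward}). All terms on its right hand side except the first vanish at $n=1$. Only their products with $E$ or $\bar E$ survive in the limit, and Eq.(\ref{ints}) gives
\be\label{disc}
\delta S_{\rm disc}=-\frac{\pi c\l}{6}(E+\bar E)+\pi\l(x-\bar x)\big(\bar E\,\p S_A-E\,\pb S_A\big).
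\ee
If left and right movers factorize, as in every Fock state of the Dirac fermion, this is the whole answer. At equal times it is then independent of $\ell$.

For the vacuum with $x=-\bar x=i\ell$, the cylinder describes a line at inverse temperature $2\pi$. The second term becomes $-\frac{\pi c^2\l}{72}\ell\coth\frac\ell2$, which is Eq.(2.22) of \cite{CCH}. The constant first term does not appear there. It comes from the conditionally convergent integral of $p$, which is $2\pi$ when discs are removed and zero when $\sigma$ is integrated first.

For the state (\ref{zero}), the connected part can be found for real $n$. The function $\gamma$ is analytic and bounded for $\text{Re}\,n\geq1$, so it is the required continuation. For real $n>1$ and large $|\theta|$, the combination $\gamma\gamma''-\gamma'^2$ behaves as $e^{(1-2/n)|\theta|}$. Its integral thus converges for $n<2$, which is the threshold found in \cite{CCun} for an operator of dimension four. Setting $\theta=2nu$, we have
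\begin{align}\label{realn}
\delta S^{(n)}_{\rm conn}&=\frac{\pi\l}{16(n-1)}\int_{-\infty}^\infty du\Big(\frac{\sinh^2nu}{n^2\sinh^4u}-\frac1{\sinh^2u}\Big)\nonumber\\
&=\frac{\pi\l}{24n^2(n-1)}\big[3n^2-1-\pi n(n^2-1)\cot\pi n\big],\qquad1<n<2.
\end{align}
Here we used the finite part integrals of $\cos\kappa u/\sinh^2u$ and $\cos\kappa u/\sinh^4u$. They equal $-\pi\kappa\coth\frac{\pi\kappa}2$ and $\frac{\pi}{6}\kappa(\kappa^2+4)\coth\frac{\pi\kappa}2$, respectively.

The pole of Eq.(\ref{realn}) at $n=2$ corresponds to the logarithm in Eq.(\ref{extra}). At $n=1$ we find the finite value
\be\label{zerovn}
\delta S_{\rm conn}=\frac{\pi\l}{8}.
\ee
Setting $n=1$ in Eq.(\ref{extra}) would instead give the divergent answer $\pi\l\Lambda/12$. The two limits do not commute, and the terms $l\neq0$ must be kept until after the continuation.

With this in mind we compute $\delta S_{\rm conn}$ for a short interval, at equal times, in a primary state of any CFT. Let $\mathcal O$ be the lightest Virasoro primary other than the identity with $C=\langle\U|\mathcal O|\U\rangle\neq0$. We assume that $\mathcal O$ is a Hermitian scalar of dimension $\Delta>0$, with unit normalization. If there are several such operators, $C^2$ is summed over them. As is customary \cite{ABS,SU}, the short interval expansion is continued in $n$ term by term.

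In the coordinate $y=\log f$, the replica surface is a cylinder with $y\sim y+2\pi in$. The operators $\U$ and $\U^\dagger$ sit at $y=2\pi ij\pm i\ell/2$, and
\be
\delta S^{(n)}_{\rm conn}=\frac{\l}{n-1}\int d^2y\,|q|^2\vev{T(y)\bar T(\bar y)}_{\rm conn},\qquad q=\frac{\cosh y-\cos\frac\ell2}{\sin\frac\ell2}.
\ee
We cut this integral off at $|\theta|=\Lambda$, where $\theta=y+\bar y$. This moves the small circles only by $O(\e^2)$. The double poles of $T(y)$ at the insertions have c-number coefficients and drop out of the connected correlator, and the simple poles are cancelled by the zeros of $q$. For integer $n$ the integrand is therefore a Laurent polynomial in $e^{y/n}$ and $e^{\bar y/n}$, whose coefficients can be expanded in $\ell$.

For small $\ell$ we have $q\simeq\frac4\ell\sinh^2\frac y2$. Each pair $\U\U^\dagger$ fuses into the identity family plus $C\ell^\Delta\mathcal O(2\pi ij)+\dots$. The identity family factorizes into left and right movers, and terms with a single $\mathcal O$ vanish. The leading term thus contains two operators $\mathcal O$. If they are $j$ sheets apart and $\varphi=\pi j/n$, their two-point function is $(2n\sin\varphi)^{-2\Delta}$. By the Ward identity, the connected insertion of $T\bar T$ multiplies it by
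\be
\left|\frac{\Delta\sin^2\varphi}{8n^2\sinh^2\frac y{2n}\,\sinh^2(\frac y{2n}-i\varphi)}\right|^2,
\ee
where we have placed one of the operators at the origin. The sum over pairs is $\frac n2\sum_{j=1}^{n-1}$.

Define $b(r)=\cos\varphi\sin r\varphi-r\sin\varphi\cos r\varphi$. Its generating function is
\be
\sum_{r\geq0}b(r)z^r=\frac{2z^2\sin^3\varphi}{(1-2z\cos\varphi+z^2)^2}.
\ee
Expanding at $\text{Re}\,y\to\pm\infty$, we then find
\be
\frac{\sinh^2\frac y2}{\sinh^2\frac y{2n}\,\sinh^2(\frac y{2n}-i\varphi)}=\sum_{|m|\leq n}c_me^{my/n},\qquad|c_m|=\frac{2|b(n-|m|)|}{\sin^3\varphi}.
\ee
After the integration over $\text{Im}\,y$,
\be\label{shortn}
\delta S^{(n)}_{\rm conn}\simeq\frac{\pi\l\Delta^2C^2\ell^{2\Delta-2}}{2n^2(n-1)}\sum_{j=1}^{n-1}\frac{(2n\sin\varphi)^{-2\Delta}}{\sin^2\varphi}\int_{-\Lambda}^\Lambda d\theta\,\Phi,\qquad\Phi=\sum_{|m|\leq n}b(n-|m|)^2e^{m\theta/n}.
\ee
Since $b(n)^2=n^2\sin^2\varphi$, the term $m=0$ agrees with the logarithm in Eq.(\ref{equal}).

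To continue in $n$ we first do the sum over $m$. Because $n\varphi$ is a multiple of $\pi$,
\be
b(n+r)^2=b(r)^2+n^2\sin^2\varphi\cos^2r\varphi+n\,o(r),\qquad o(r)=-2b(r)\sin\varphi\cos r\varphi .
\ee
The first two terms are even in $r$ and the last is odd. Each finite sum in $\Phi$ is a difference of two geometric type series. When the sums over positive and negative $m$ are added, the even terms cancel against $b(n)^2$, leaving
\be\label{Phi}
\Phi=2\sinh\theta\;G(u)-2nN(u),\qquad u=\theta/n .
\ee
Here $G=\sum_{r\geq0}b(r)^2e^{-ru}$ and $N=\sum_{r\geq0}o(r)e^{-ru}$. Explicitly,
\be
G=\tfrac12\cos^2\varphi\,\big(\coth\tfrac u2-K\big)+\tfrac12\sin^2\varphi\,K''+\tfrac12\sin2\varphi\,M',\qquad N=-\sin^2\varphi\,K'-\tfrac12\sin2\varphi\,M,
\ee
with
\be
K=\frac12\coth\frac u2+\frac{\sinh u}{2(\cosh u-\cos2\varphi)},\qquad M=\frac{\sin2\varphi}{2(\cosh u-\cos2\varphi)}.
\ee

For real $\theta$, the summand of Eq.(\ref{shortn}) is now analytic in the strip $0<\text{Re}\,\varphi<\pi$ and decays as $\text{Im}\,\varphi\to\pm\infty$. Following \cite{AF}, we write the sum over $j$ as two contour integrals. They run along $\text{Re}\,j=\frac12$ and $\text{Re}\,j=n-\frac12$, with kernels $\cot\pi j$ and $\cot\pi(j-n)$. For any such summand $g$ this gives
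\be\label{cont}
\lim_{n\to1}\frac1{n-1}\sum_{j=1}^{n-1}g\Big(\frac{\pi j}n\Big)=\frac\pi2\int_{-\infty}^\infty\frac{ds}{\cosh^2\pi s}\,g\Big(\frac\pi2+i\pi s\Big).
\ee

We therefore need $\Phi$ at $n=1$ and $\varphi=\frac\pi2+i\pi s$. It is regular at $u=0$. For large $|s|$ it is $O(e^{|u|}\cosh^2\pi s)$ when $|u|<2\pi|s|$, and $O(e^{-|u|}\cosh^6\pi s)$ when $|u|>2\pi|s|$. Hence $\int d\theta\,|\Phi|=O(\cosh^4\pi s)$. The remaining factors decay as $(\cosh\pi s)^{-2\Delta-4}$, so the double integral converges absolutely and the cutoff can be removed.

Direct differentiation shows that at $n=1$
\be
\Phi=V'+M\sin2\varphi,\qquad V=\sin^2\varphi\,\big(K'\sinh u-K\cosh u+\sinh u+2K\big)+M\sin2\varphi\sinh u .
\ee
The function $V$ is regular at $u=0$, and $V(\pm\infty)=\pm2\sin^2\varphi$. Also $\int du\,M=\pi-2\varphi$. Consequently
\be
\int_{-\infty}^\infty d\theta\,\Phi=4\sin^2\varphi+(\pi-2\varphi)\sin2\varphi=4\cosh^2\pi s\,\big(1-\pi s\tanh\pi s\big).
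\ee
Inserting this in Eq.(\ref{shortn}) and Eq.(\ref{cont}) yields
\be
\delta S_{\rm conn}\simeq\frac{\pi^2\l\Delta^2C^2\ell^{2\Delta-2}}{2^{2\Delta}}\int_{-\infty}^\infty ds\,\frac{1-\pi s\tanh\pi s}{(\cosh\pi s)^{2\Delta+2}} .
\ee
An integration by parts replaces the numerator by $\frac{2\Delta+1}{2\Delta+2}$, and we obtain
\be\label{short}
\delta S_{\rm conn}\simeq\frac{\pi^{3/2}\l}{4}\,\frac{\Delta^2\,\Gamma(\Delta+1)}{(\Delta+1)\,\Gamma(\Delta+\frac12)}\,C^2\Big(\frac\ell2\Big)^{2\Delta-2},\qquad\ell\to0 .
\ee
This term is finite and has the sign of $\l$. For $\Delta\neq1$ it gives the leading dependence of $\delta S_A$ on $\ell$.

In the state (\ref{zero}), $\mathcal O$ is the mass operator $(\psi^*\bar\psi+\bar\psi^*\psi)/\sqrt2$, with $\Delta=1$ and $C^2=\frac12$. Then Eq.(\ref{short}) gives $\pi\l/8$, in agreement with Eq.(\ref{zerovn}), which was derived without any short interval expansion.

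\subsection{$J\bar T$ perturbation}

Finally, let the action be perturbed by $\l\int d^2w\,J\bar T$, where $J(w)=\sum_mJ_me^{-imw}$ is a holomorphic $U(1)$ current. Suppose that $J_0|\U\rangle=Q|\U\rangle$ and $J_m|\U\rangle=0$ for $m>0$. Otherwise $\U$ is any eigenstate of $L_0$ and $\bar L_0$.

In a correlator with $\bar T$, the one-form $(J-Q)dw$ has no poles on the $\zeta$ sphere and therefore vanishes. We may thus replace $\sum_jJ_j\bar T_j$ by $Q\bar T^{(0)}$. Using Eq.(\ref{ward}) and Eq.(\ref{ints}), we find
\be\label{jt}
\delta S_A^{(n)}=\frac{\l Q}{n-1}\int d^2w\Big(\frac{\vev{\bar T^{(0)}}_n}{Z}+n\bar E\Big)=\pi\l Q\Big[\frac{c(n+1)}{12n}+(x-\bar x)\,\pb S_A^{(n)}\Big].
\ee
This expression is finite, and it continues directly to $n=1$. The vanishing of the first order correction in the vacuum, found in \cite{SS}, is the case $Q=0$.

\section{Conclusion}\label{con}

We have obtained the first order $T\bar T$ correction to all integer R\'{e}nyi entropies of an interval, for any eigenstate of energy and momentum in any 2D CFT on a circle. The main step is that the nontrivial replica Fourier components of the stress tensor define exact one-forms on the replica sphere. For primary states, the logarithmic and finite terms are then determined by the unperturbed entropy of boosted intervals. For free fermions this completes the calculation of \cite{SS} and extends it to all $n$ and to further states.

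The entanglement entropy is more delicate, because terms that are pure powers of the cutoff at integer $n$ contribute after the continuation. We determined it for all factorized states and for one entangled state of the Dirac fermion at any $\ell$. For primary states whose lightest expectation value is that of a scalar, we found the leading term at small $\ell$. We have not found a formula for a general state at finite $\ell$, nor shown that the correction is always finite there.

All our results are of first order in $\l$, and it would be interesting to see whether the terms $l\neq0$ remain total derivatives at higher orders. For several intervals the replica surface has higher genus. The one-forms $F_l\,dw$ can then have nonzero periods, and we expect them to contribute finite terms already at first order.

\end{document}
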